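# COMPLETE INTERSECTIONS DETERMINE THE WITTEN GENUS

Claude

*Autonomous unpublished manuscript*

**(0.1)** This paper proves a converse to the vanishing theorem of Landweber and Stong: the Witten genus is the only complex-valued genus that vanishes on all string complete intersections.

A series $f(x)=x+\dots\in\mathbb C[[x]]$ defines the genus
$$\varphi_f(X)=\int_X\prod_i \frac{x_i}{f(x_i)},$$
where the $x_i$ are the Chern roots of $X$. Every complex genus with values in $\mathbb C$ has this form. The Witten genus $W$ is the one given by the Weierstrass function
$$\sigma(x;g_2,g_3)=x-\frac{g_2}{240}x^5-\frac{g_3}{840}x^7-\cdots .$$
A spin manifold is called string if its class $p_1/2$ vanishes. On such a manifold, multiplying $f$ by $e^{cx^2}$ does not change the genus.

**(0.2)** Landweber and Stong showed that $W$ vanishes on every string complete intersection in a projective space, see [HBJ]. These varieties are Fano. Their theorem is therefore basic evidence for the conjecture of Höhn and Stolz [S], according to which $W$ vanishes on string manifolds of positive Ricci curvature. It has been extended to other ambient spaces in [CH], [X], [W].

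One would like to know whether this vanishing singles out $W$. Characterizations of this kind are known for the elliptic genera, in terms of projective bundles [O] and of flops [To]. For the Witten genus, Jung and Dessai showed that the rational kernel consists of Cayley plane bundles [D], and McTague proved this after inverting only 6 [McT]. A Cayley plane bundle is never Kähler, since its $H^2$ comes from the base. So these results leave open whether some other genus vanishes on all string Fano manifolds. A related converse, for the $\hat A$-genus and Ricci-positive spin manifolds, is proved in [HH].

**(0.3)** We show that there is no other genus, and that quadrics and cubics suffice to see it. Let
$$X_{a,b}\subset\mathbb P^{4a+9b-1}$$
be a smooth intersection of $a$ quadrics and $b$ cubics. It is a string Fano manifold of dimension $3a+8b-1$. Theorem 3.1.1 states that
$$\varphi_f(X_{a,b})=0\ \text{ for all but finitely many }(a,b)\quad\Longleftrightarrow\quad f(x)=e^{cx^2}\sigma(x;g_2,g_3)$$
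for some $c,g_2,g_3\in\mathbb C$. The series $f$ is not assumed to be odd or convergent.

It follows that a rational string bordism class has zero Witten genus if and only if one of its powers lies in the ideal generated by the $X_{a,b}$. Our result concerns only this converse direction. We do not prove that $W$ vanishes on every string Fano manifold.

**(0.4)** The usual way to characterize a genus is to exhibit a polynomial generator of the bordism ring in each dimension. That method fails here, because there is no string complete intersection of real dimension 24. In fact the ideal generated by complete intersections is strictly smaller than $\operatorname{Ker}W$. So we have to recover the elliptic curve from the vanishing itself.

**(0.5)** This is begun in Section 1. The numbers $\varphi_f(X_{a,b})$ are the residues of the monomials in two Laurent series $\psi_2,\psi_3$. If they vanish, then $\mathbb C[\psi_2,\psi_3]$ is a point of the Sato Grassmannian of $\mathbb C((x))$. The construction of Krichever and Mumford [K], [M], see also [SW], attaches an algebraic curve to such an algebra. Residue duality then shows that $dx$ is a rational differential on this curve.

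**(0.6)** In Section 2 we use the fact that multiplication by 2 commutes with multiplication by 3. This gives one functional equation between $\psi_2$ and $\psi_3$. We first use it to continue both series to the whole plane, following the method of Poincaré [P] for functions with a multiplication theorem. The curve is then a compactification of a one-dimensional group. The same equation, read on divisors modulo 4, determines $\psi_2$.

Section 3 contains the main theorem and its consequences for bordism. There we also construct a rationally connected 12-fold which fills the gap in real dimension 24.

## 1. The curve attached to a genus.

### (1.1) Reminder on sigma functions

The coefficients of $\sigma(x;g_2,g_3)$ are polynomials in $g_2,g_3$ with rational coefficients. For a discrete subgroup $\Lambda\subset\mathbb C$ we define $\sigma_\Lambda$ as follows.

(a) If $\Lambda$ has rank 2, it is the Weierstrass function of $\Lambda$.

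(b) If $\Lambda=(2\pi i/\lambda)\mathbb Z$, it is $(2/\lambda)\sinh(\lambda x/2)$.

(c) If $\Lambda=0$, it is $x$.

Up to a factor $e^{cx^2}$, these are exactly the series $\sigma(x;g_2,g_3)$. Case (b) corresponds to $g_2=\lambda^4/12$, $g_3=-\lambda^6/216$, and case (c) to $g_2=g_3=0$.

### (1.2) Division series

Let $X\subset\mathbb P^N$ be a smooth complete intersection of degrees $d_1,\dots,d_r\ge2$ and of dimension $n\geq 2$. Let $h$ be the hyperplane class. The tangent bundle of $X$ is stably the restriction of $(N+1)\mathcal O(1)-\sum\mathcal O(d_j)$. Therefore
$$c_1=\Big(N+1-\sum d_j\Big)h,\qquad p_1=\Big(N+1-\sum d_j^2\Big)h^2 .$$
Since $d^2\equiv d \pmod 2$ and $H^4(\mathbb P^N,\mathbb Z)$ has no torsion, $X$ is string if and only if $N+1=\sum d_j^2$. In that case $c_1=\sum d_j(d_j-1)h$ is ample, and
$$n+1=\sum_j(d_j^2-1).\tag{1.2.1}$$

Given $f$, we define its *division series* by
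$$\psi_d(x)=\frac{f(dx)}{f(x)^{d^2}}=d\,x^{1-d^2}+\cdots\ \in\ \mathbb C((x)).$$
Thus $\psi_2$ has a pole of order 3 and $\psi_3$ has a pole of order 8. Computing $\psi_6$ in two ways gives
$$\psi_2(3x)\,\psi_3(x)^4=\psi_3(2x)\,\psi_2(x)^9.\tag{1.2.2}$$

For a string complete intersection $X$ as above,
$$\varphi_f(X)=\int_{\mathbb P^N}\Big(\frac h{f(h)}\Big)^{N+1}\prod_jf(d_jh)=\operatorname{Res}\,\psi_{d_1}\cdots\psi_{d_r}\,dx.\tag{1.2.3}$$

**(1.2.4) Example.** Write $\psi_d^\Lambda$ for the division series of $\sigma_\Lambda$.

If $\Lambda$ has rank 2, then $\psi^\Lambda_d$ is an elliptic function whose only pole on $\mathbb C/\Lambda$ is the origin. So the residue (1.2.3) vanishes. Being a polynomial in $g_2,g_3$, it vanishes for all their values. This is the argument of Landweber and Stong. The zeros of $\psi_2^\Lambda$ are simple, and are the three points of order 2.

If $\Lambda=(2\pi i/\lambda)\mathbb Z$, then the $\psi_d^\Lambda$ are rational functions of $w=e^{\lambda x}$, and
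$$\psi_2^\Lambda=\lambda^3\,\frac{w(w+1)}{(w-1)^3}.$$

If $\Lambda=0$, then $\psi_d^\Lambda=d\,x^{1-d^2}$.

**(1.2.5) Definition.** *The series $f$ is admissible if $\operatorname{Res}\,\psi_2^a\psi_3^b\,dx=0$ for all but finitely many pairs $a,b\ge0$.*

### (1.3) The algebra of an admissible series

In the rest of Sections 1 and 2 we fix an admissible $f$. Put
$$A=\mathbb C[\psi_2,\psi_3]\subset\mathbb C((x)),$$
and let $K$ be the field of fractions of $A$. Choose $m$ such that
$$\operatorname{Res}\,\psi_2^m\,\alpha\,dx=0\quad\text{for all }\alpha\in A.\tag{1.3.1}$$

**(1.3.2) Lemma.** *We have $A\cap x\,\mathbb C[[x]]=0$.*

*Proof:* Suppose that a nonzero $\alpha\in A$ has order $e>0$. Every integer $\ge14$ has the form $3i+8j$ with $i,j\ge0$. So for large $l$ we can write $le-3m+1=3i+8j$. The series $\psi_2^{m+i}\psi_3^j\alpha^l$ then has order exactly $-1$. Its residue is nonzero, which contradicts (1.3.1). ∎

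**(1.3.3) Proposition.** *(a) The field $K$ is the function field of a smooth projective curve $Y$. The embedding $K\subset\mathbb C((x))$ is the completion at a point $o\in Y$.*

*(b) The function $\psi_2$ has degree 3 on $Y$, and its only pole is $o$. Any element of $K$ whose order at $o$ is prime to 3 generates $K$ over $\mathbb C(\psi_2)$.*

*(c) The ring $\tilde A=\mathcal O(Y\setminus o)$ contains $A$, and $\gamma\tilde A\subset A$ for some nonzero $\gamma\in A$.*

*Proof:* By (1.3.2), every nonzero element of $A$ has pole order $\ge0$. The pole orders of $1,\psi_3,\psi_3^2$ represent all classes modulo 3. For each class $i$ choose $\alpha_i\in A$ with the least pole order in that class.

Any nonzero $\alpha\in A$ has the same pole order as some $\psi_2^l\alpha_i$ with $l\geq 0$. Subtracting a multiple of this element lowers the pole order. By (1.3.2), we reach zero after finitely many steps. Therefore the three $\alpha_i$ generate $A$ as a module over $\mathbb C[\psi_2]$, and $[K:\mathbb C(\psi_2)]\le3$. In particular $K$ is the function field of a curve $Y$.

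The order in $x$ is a valuation of $K$. Its group of values is $\mathbb Z$, since 3 and 8 are coprime. This gives the point $o$ and proves (a).

The function $\psi_2$ has degree at most 3 and a triple pole at $o$. So it has degree 3 and no other pole. The orders at $o$ of the nonzero elements of $\mathbb C(\psi_2)$ are divisible by 3, and an extension of degree 3 has no intermediate field. This proves (b).

By (b), $\tilde A$ is the integral closure of $\mathbb C[\psi_2]$ in $K$. So it contains $A$ and is a finite $A$-module. We take for $\gamma$ a common denominator of its generators. ∎

### (1.4) The differential $dx$

We use the following standard form of Serre duality, see [Ta]. Suppose that $\eta\in\mathbb C((x))\,dx$ satisfies $\operatorname{Res}_o(\alpha\eta)=0$ for all $\alpha\in\mathcal O(Y\setminus o)$. Then $\eta$ is the expansion at $o$ of a regular differential on $Y\setminus o$.

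**(1.4.1) Proposition.** *There is a rational differential $\omega$ on $Y$ whose expansion at $o$ is $dx$. Moreover $K=\mathbb C(\psi_2,\psi_2')$.*

*Proof:* By (1.3.1) and (1.3.3)(c), the differential $\gamma\psi_2^m\,dx$ is orthogonal to $\tilde A$. So it is rational, and hence so is $dx$. The derivative $\psi_2'=d\psi_2/\omega$ then belongs to $K$. It has order $-4$ at $o$, so (1.3.3)(b) applies. ∎

## 2. Multiplication by two and by three.

### (2.1) Uniformization

**(2.1.1) Lemma.** *Every element of $K$ is the Laurent expansion at $0$ of a meromorphic function on $\mathbb C$.*

*Proof:* The differential $\omega$ is regular and nonzero at $o$. Its local primitive vanishing at $o$ is a holomorphic coordinate whose expansion is $x$. So there is $R>0$ such that all elements of $K$ are meromorphic in the disc $|x|<R$.

Rewrite (1.2.2) as
$$\psi_2(x)=\psi_3(2x/3)\,\psi_2(x/3)^9\,\psi_3(x/3)^{-4}.$$
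The right side is meromorphic for $|x|<3R/2$. The same is then true of $\psi_2$ and $\psi_2'$, and of all elements of $K$ by (1.4.1). Repeating this step proves the lemma. ∎

**(2.1.2) Proposition.** *The subfield $K\subset\mathbb C((x))$ is one of the following:*

*(a) the field of elliptic functions for a lattice $\Lambda$;*

*(b) the field $\mathbb C(e^{\lambda x})$ with $\lambda\ne0$, in which case we put $\Lambda=(2\pi i/\lambda)\mathbb Z$;*

*(c) the field $\mathbb C(x)$, in which case we put $\Lambda=0$.*

*Proof:* Lemma 2.1.1 gives a holomorphic map $y:\mathbb C\to Y$ with $y(0)=o$ and $y^*\omega=dx$. If $y$ has ramification index $e$ at $z$, then
$$e\,\big(\operatorname{ord}_{y(z)}\omega+1\big)=1.$$
So $y$ omits all zeros and poles of $\omega$. By uniformization and Liouville's theorem, $Y$ has genus at most 1.

Suppose that the genus is 1. A lift of $y$ to the universal cover is a nonconstant entire function, so $y$ is surjective by Picard's theorem. Hence $\omega$ is holomorphic. If $\Lambda$ is its period lattice, then $y$ is the projection $\mathbb C\to\mathbb C/\Lambda=Y$. This is case (a).

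Suppose that the genus is 0. By Picard's theorem, the divisor of $\omega$ is supported at no more than two points. In a suitable coordinate we therefore have $\omega=Cw^kdw$. Replacing $w$ by $1/w$ if necessary, we may assume $k\ge-1$.

If $k=-1$, then $w$ is a multiple of $e^{x/C}$, which is case (b). If $k\ge0$, then $w^{k+1}$ is a nonconstant affine function of $x$. So the value $w=0$ is not omitted. This forces $k=0$, which is case (c). ∎

In each case the group $G=\mathbb C/\Lambda$ is a Zariski open subset of $Y$, with origin $o$.

### (2.2) An equation for divisors

Let $D_2,D_3:G\to\mathbb Z$ be functions with finite support such that
$$D_2(3z)+4D_3(z)=D_3(2z)+9D_2(z)\quad\text{for all }z\in G.\tag{2.2.1}$$

**(2.2.2) Lemma.** *(a) If $\varepsilon\in G$ has order 2, then $D_2(z+\varepsilon)\equiv D_2(z)\pmod4$ for all $z$.*

*(b) If $\Lambda$ has rank 1, $D_2\ge0$ and $\sum_zD_2(z)\le2$, then $D_2=0$.*

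*(c) If $\Lambda=0$, $0\le D_2\le3$ and $D_2(0)=D_3(0)=0$, then $D_2=0$.*

*Proof:* (a) Put $E_d(z)=D_d(z+\varepsilon)-D_d(z)$. Subtract (2.2.1) at $z$ from (2.2.1) at $z+\varepsilon$. Since $2\varepsilon=0$ and $3\varepsilon=\varepsilon$, we get
$$E_2(3z)+4E_3(z)=9E_2(z).\tag{2.2.3}$$
So the finite set $\{z:\ E_2(z)\not\equiv0\bmod4\}$ equals its own preimage under multiplication by 3. That map is surjective, and its kernel has order 3 or 9. Counting points shows that the set is empty.

(b) Let $\varepsilon$ be the unique point of order 2. We have $|E_2|\le2$, so $E_2=0$ by (a). Then $E_3=0$ by (2.2.3).

Hence $D_d(z)=D_d'(2z)$ for some finitely supported functions $D_2',D_3'$, and these again satisfy (2.2.1). Now $D_2'\ge0$ and $\sum_zD_2'(z)\le1$. Applying (a) to $D_2'$ gives $D_2'=0$.

(c) Suppose that $D_2\neq0$. Choose $z$ of largest modulus in the union of the two supports. Then $z\ne0$, so $D_2(3z)=D_3(2z)=0$. Equation (2.2.1) becomes $4D_3(z)=9D_2(z)$. Since $0\le D_2(z)\le3$, both values vanish. This contradicts the choice of $z$. ∎

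### (2.3) Identification of $\psi_2$

**(2.3.1) Proposition.** *With $\Lambda$ as in (2.1.2), we have $\psi_2=\psi_2^\Lambda$.*

*Proof:* For $d=2,3$, the ratio $\rho_d=\psi_d/\psi_d^\Lambda$ belongs to $K$ and takes the value 1 at the origin. Let $D_d(z)$ be its order at $z\in G$. Both pairs of division series satisfy (1.2.2), so $D_2,D_3$ satisfy (2.2.1). By (1.3.3)(b), $\psi_2$ has exactly three zeros on $Y$, counted with multiplicity, and no pole except $o$.

Let $\varepsilon\in G$ have order 2. Then $D_2(\varepsilon)=\operatorname{ord}_\varepsilon\psi_2-1$ lies between $-1$ and $2$. By (2.2.2)(a), it is congruent to $D_2(0)=0$ modulo 4. So $\psi_2$ has a simple zero at $\varepsilon$.

Suppose that $\Lambda$ has rank 2. We have then found all the zeros of $\psi_2$. So $\psi_2$ and $\psi_2^\Lambda$ have the same divisor, and $\rho_2=1$.

Suppose that $\Lambda$ has rank 1. With $w=e^{\lambda x}$ we can write
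$$\psi_2=\frac{(w+1)P(w)}{(w-1)^3},\qquad\deg P\le2 .$$
Here $D_2$ is the divisor of zeros of $P$ in $\mathbb C^*$. By (2.2.2)(b) it is zero, so $P=Cw^j$ with $j\in\{0,1,2\}$. For large $a$, admissibility and the residue theorem give
$$0=\operatorname{Res}_{w=1}\psi_2^a\,\frac{dw}w=\big(\psi_2|_{w=\infty}\big)^a-\big(\psi_2|_{w=0}\big)^a .$$
If $j=0$ or $j=2$, exactly one of the two values on the right is zero. Hence $j=1$, and $\rho_2=1$.

Suppose that $\Lambda=0$. Then $\rho_2=x^3\psi_2/2$ is a polynomial of degree at most 3. It has no zeros by (2.2.2)(c), so $\rho_2=1$. ∎

## 3. The Witten genus and its kernel.

### (3.1) The characterization

**(3.1.1) Theorem.** *For $f=x+\dots\in\mathbb C[[x]]$ the following are equivalent.*

*(a) The genus $\varphi_f$ vanishes on every string complete intersection of dimension $\ge2$ in a projective space.*

*(b) The genus $\varphi_f$ vanishes on all but finitely many of the manifolds $X_{a,b}$.*

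*(c) We have $f(x)=e^{cx^2}\sigma(x;g_2,g_3)$ for some $c,g_2,g_3\in\mathbb C$.*

*Proof:* The factor $e^{cx^2}$ does not change the division series. So (c) implies (a) by (1.2.4). Clearly (a) implies (b).

Assume (b). By (1.2.3) the series $f$ is admissible. By (2.3.1) there is a discrete subgroup $\Lambda$ with $\psi_2=\psi_2^\Lambda$. Write
$$\log(f/\sigma_\Lambda)=\sum_{k\ge1}a_kx^k.$$
Then
$$0=\log(\psi_2/\psi_2^\Lambda)=\sum_{k\ge1}(2^k-4)\,a_kx^k .$$
So $a_k=0$ for $k\ne2$, and (c) follows from (1.1). ∎

**(3.1.2) Corollary.** *Suppose that a complex-valued genus vanishes on all string Fano manifolds of sufficiently large dimension. Then its restriction to string manifolds is the Witten genus, evaluated at some point $(g_2,g_3)\in\mathbb C^2$.*

### (3.2) String bordism

Let $\Omega$ be the string bordism ring tensored with $\mathbb Q$, so that $W$ is a homomorphism $\Omega\to\mathbb Q[g_2,g_3]$. For a manifold of real dimension $4k$, let $s_{2k}=\int\sum_ix_i^{2k}$ be its Milnor number.

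We recall the standard description of $\Omega$, see [D]. It is a polynomial ring with one generator $y_k$ in each real dimension $4k$, $k\ge2$. Any classes with $s_{2k}(y_k)\ne0$ can be taken as generators. Together with $\mathbb P^2$ they freely generate the rational oriented bordism ring. In particular every homomorphism $\Omega\to\mathbb C$ is the restriction of some $\varphi_f$ with $f$ odd.

Let $J\subset\Omega$ be the ideal generated by the $X_{a,b}$.

**(3.2.1) Corollary.** *The radical of $J$ is $\operatorname{Ker}W$. This remains true if finitely many of the $X_{a,b}$ are left out of the definition of $J$.*

*Proof:* The ideal $\operatorname{Ker}W$ is prime and contains $J$, so it contains $\sqrt J$.

Let $\xi\notin\sqrt J$. Choose a prime ideal $\mathfrak p\supset J$ with $\xi\notin\mathfrak p$. The ring $\Omega/\mathfrak p$ is a countable domain of characteristic zero, so it embeds in $\mathbb C$. We obtain a genus $\varphi_f$ which satisfies (3.1.1)(b) and has $\varphi_f(\xi)\ne0$. By the theorem, $\varphi_f(\xi)$ is a value of the polynomial $W(\xi)$. So $W(\xi)\ne0$. ∎

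**(3.2.2) Remark.** Both degrees are needed in (3.1.1)(b). The $X_{0,b}$ have odd complex dimension, so $\varphi_f$ vanishes on them for every odd $f$.

For quadrics, note that a string complete intersection of even dimension $n\ge4$ has
$$s_n=\prod_jd_j\cdot\sum_j(d_j^2-d_j^n)\neq0 .\tag{3.2.3}$$
So the nonzero classes among the $X_{a,0}$ are polynomial generators of $\Omega$, in the complex dimensions $8,14,20,\dots$. Infinitely many generators remain free.

### (3.3) A generator in real dimension 24

Let $\beta$ be a general bilinear form on $\mathbb C^8$. Let $F\subset\operatorname{Gr}(2,8)$ be the variety of planes on which $\beta$ vanishes. It is the zero locus of a general section of the globally generated bundle $S^*\otimes S^*$, where $S$ is the tautological subbundle. It is also a hyperplane section of the orthogonal Grassmannian of the symmetric part of $\beta$. So $F$ is smooth and connected of dimension 8. It is Fano, since $c_1(F)=4c_1(S^*)$.

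The skew part of $\beta$ is a semisimple element of $\mathfrak{so}(8)$. Hence $\beta$ is preserved by a maximal torus of $SO(8)$, and in particular by a one-parameter subgroup with weights $1,-1,0,\dots,0$.

Let $B\subset\mathbb P^7$ be a smooth intersection of three quadrics. By the preceding paragraph, $\beta$ defines a bilinear form on the bundle
$$E=\mathcal O_B(1)\oplus\mathcal O_B(-1)\oplus\mathcal O_B^{\,6}.$$
Let $Z\subset\operatorname{Gr}(2,E)$ be the variety of planes on which this form vanishes. The projection $p:Z\to B$ is a Zariski locally trivial bundle with fibre $F$.

**(3.3.1) Proposition.** *The variety $Z$ is a rationally connected projective string manifold of dimension 12. It satisfies $W(Z)=0$ and $s_{12}(Z)\ne0$.*

*Proof:* The variety $Z$ is birational to the Fano manifold $B\times F$. So it is rationally connected by [C], [KMM].

Let $u,v$ be the Chern roots of $S^*$. In K-theory,
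$$T_Z=\big(8\mathcal O(1)-\mathcal O-3\mathcal O(2)\big)+S^*\otimes E-S^*\otimes S-S^*\otimes S^* .$$
The right side is defined on a Grassmann bundle over $\mathbb P^7$, whose cohomology has no torsion. There it has $c_1=2h+4(u+v)$ and
$$p_1=-4h^2+(8u^2+8v^2+4h^2)-2(u-v)^2-\big(4u^2+4v^2+2(u+v)^2\big)=0 .$$
So $Z$ is string.

Put $\Pi(u)=u^6(u^2-h^2)$. The Euler class of $S^*\otimes S^*$ is $4uv(u+v)^2$. The localization formula on $\operatorname{Gr}(2,E)$ therefore gives, for symmetric $\Phi$,
$$p_*\Phi(u,v)=-2\operatorname{Res}_v\operatorname{Res}_u\ \Phi(u,v)\,\frac{uv\,(u^2-v^2)^2}{\Pi(u)\Pi(v)}\,du\,dv .\tag{3.3.2}$$
Here each $\operatorname{Res}$ denotes the sum of the residues at $0,h,-h$.

Apply this to the class $\prod x_i/\sigma(x_i)$ of the relative tangent bundle. Put $\Sigma(u)=\sigma(u)^6\sigma(u+h)\sigma(u-h)$. The result is the power series in $h$ given by
$$-\frac12\operatorname{Res}_v\operatorname{Res}_u\ \frac{\sigma(2u)\,\sigma(2v)\,\sigma(u+v)^2\,\sigma(u-v)^2}{\Sigma(u)\,\Sigma(v)}\,du\,dv .$$
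Take $\sigma=\sigma_\Lambda$ with $\Lambda$ of rank 2, and regard $h$ as a small complex number. Recall the identities
$$\sigma(2u)=-\wp'(u)\sigma(u)^4,\qquad\sigma(u+v)\sigma(u-v)=\sigma(u)^2\sigma(v)^2\big(\wp(v)-\wp(u)\big).$$
They show that the integrand is elliptic in $u$, with poles only at $0,\pm h$ modulo $\Lambda$. So the inner sum of residues is zero. By the projection formula, $W(Z)=0$.

It remains to compute $s_{12}$. The sum of the residues of $u^{2a+1}du/\Pi(u)$ is $h^{2a-6}$ for $a\ge3$, and is zero for $0\le a\le2$. So a term of $\Phi$ which is independent of $u$, or of $v$, contributes nothing to (3.3.2). The only other terms in the twelfth power sum of the Chern roots of $T_Z$ come from
$$-2(u-v)^{12}-2(u+v)^{12}=-4\sum_{j=0}^6\binom{12}{2j}u^{2j}v^{12-2j}.$$
These binomial coefficients are $1,66,495,924,495,66,1$. Multiply the sum by $(u^2-v^2)^2$. The coefficients of $u^{2a}v^{16-2a}$ for $a=3,4,5$ are then $0,-858,0$. Therefore
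$$s_{12}(Z)=8\cdot(-858)\int_Bh^4=-54912 .\qquad∎$$

### (3.4) Generators of the kernel

**(3.4.1) Theorem.** *(a) The ideal $\operatorname{Ker}W\subset\Omega$ is generated by $J$ and $[Z]$. In particular it is generated by rationally connected projective manifolds.*

*(b) The class $[Z]$ does not lie in the ideal generated by the string complete intersections in projective spaces.*

*(c) There is an integer $\nu$ such that $(\operatorname{Ker}W)^\nu\subset J$.*

*Proof:* (a) Every odd integer $\ge9$ other than 13 has the form $3a+8b$. By (3.2.3), for $k\ge4$, $k\ne6$, we can therefore take for $y_k$ one of the $X_{a,b}$. By (3.3.1) we can take $y_6=[Z]$. All these generators lie in $\operatorname{Ker}W$.

For the two remaining generators, the expansion of $\sigma$ in (0.1) gives
$$W(y_2)=\frac{s_4(y_2)}{240}\,g_2,\qquad W(y_3)=\frac{s_6(y_3)}{840}\,g_3 .$$
So $W$ is injective on $\mathbb Q[y_2,y_3]$, and $\operatorname{Ker}W=(y_4,y_5,y_6,\dots)$.

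(b) The number 13 is not a sum of numbers of the form $d^2-1$. By (1.2.1), no string complete intersection has complex dimension 12. So every element of real dimension 24 in the ideal they generate is decomposable, and has $s_{12}=0$.

(c) By (3.2.1) we have $[Z]^\nu\in J$ for some $\nu$. The claim follows from (a). ∎

**(3.4.2) Remark.** We do not know whether $Z$ can be replaced by a Fano manifold in (3.4.1)(a). This would require a string Fano 12-fold with nonzero Milnor number.
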